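\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Triv}{Triv}

\title{Is Every Product System Probabilistic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

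\begin{document}
\maketitle

\begin{abstract}
Call a product system probabilistic if it consists of the $L^2$-spaces of a stationary continuous product of measure classes. We prove that every product system over $(0,\infty)$ is a subsystem of a probabilistic one whose multiplication has been twisted by a circle valued cocycle. If the product system has a unit, no twist is needed. As a by-product, every quantum Markov semigroup on $B(H)$ is the mean of a Markov process of pure states.

In general the twist cannot be removed. We prove that the generic $E_0$-semigroup is rigid: up to scalars, the only morphisms between tensor products of copies of its product system and of the conjugate system are the permutations of the factors. Consequently, the generic product system is of type III, is prime, has no proper subsystem, has only scalar automorphisms, and lies in no probabilistic product system.

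We also show that the embedding theorem fails over every pointed cone of dimension at least two.
\end{abstract}

\noindent {\bf AMS Classification No. :} Primary 46L55, Secondary 46L57, 81S22

\tableofcontents

\section{Introduction}

By a theorem of Arveson (\cite{Arv_Fock}, \cite{Arv_Fock4}), every product system over $(0,\infty)$ is concrete, which means that it is the system of intertwining spaces of an $E_0$-semigroup. Sundar (\cite{Sundar}) proved the same for a wide class of subsemigroups of locally compact groups. These theorems realise the elements of an abstract product system as operators. In this paper we ask whether they can be realised as \emph{functions}.

The model case is type I, where the fibre at $t$ is the $L^2$-space of a white noise on $[0,t]$ and the product comes from the concatenation of paths. Tsirelson and Vershik (\cite{TV}) observed that the past and the future need not be independent for this to work. It is enough that their joint law be equivalent to a product measure. Tsirelson (\cite{Tsirelson}) used such continuous products of measure classes to build uncountably many product systems of types II and III. Liebscher (\cite{Liebscher}) proved a partial converse by attaching a random closed set to every unit. However, the random set does not determine the product system, and a type III system has no unit to start from. We show that the probabilistic construction is universal after two modifications, and that it is far from universal without them.

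\subsection{Statement of the problem.}

Let $P$ be $(0,\infty)$ or a closed convex cone in $\bbr^d$. Product systems over $P$ are understood as in \cite{Sundar}. Thus the fibres $E(a)$ form a measurable field of non-zero separable Hilbert spaces, and a measurable associative product identifies $E(a)\otimes E(b)$ with $E(a+b)$. Unless a cone is mentioned, $P=(0,\infty)$. The product system $E_\alpha$ of an $E_0$-semigroup $\alpha$ on $B(H)$ has fibres
\[
E_\alpha(t)=\{v\in B(H):\alpha_t(A)v=vA \textrm{ for all } A\in B(H)\}.
\]
We use freely that $\alpha_t(A)\to A$ weakly as $t\to0$ (see \cite{Arveson}).

A \emph{subsystem} of a product system $F$ is a family of non-zero closed subspaces $X(a)\subset F(a)$ such that $X(a+b)$ is the closed span of $X(a)X(b)$. We say that $E$ \emph{embeds} in $F$ if it is isomorphic to a subsystem of $F$. A \emph{morphism} $\theta:E\to F$ is a family of contractions $\theta_t:E(t)\to F(t)$ with $\theta_{s+t}(uv)=\theta_s(u)\theta_t(v)$. Morphisms are not assumed to be measurable. Note that if one $\theta_t$ is non-zero, then all are.

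\begin{dfn}
A product system $F$ over $P$ is \emph{twisted probabilistic} if its fibres can be written as $F(a)=L^2(\Omega_a,\nu_a)$, for standard probability spaces $(\Omega_a,\nu_a)$, so that the product of $f\in F(a)$ and $g\in F(b)$ is given by
\begin{equation}
\label{model}
(fg)(\omega\cdot\omega')=c_{a,b}(\omega,\omega')f(\omega)g(\omega').
\end{equation}
Here $(\omega,\omega')\mapsto\omega\cdot\omega'$ is an isomorphism, modulo null sets, of $\Omega_a\times\Omega_b$ onto $\Omega_{a+b}$ which preserves the measure class, and $c_{a,b}$ is a measurable function. We call $F$ \emph{probabilistic} if this can be done with $c_{a,b}>0$.
\end{dfn}

As the product is unitary, $|c_{a,b}|^2$ is a Radon--Nikodym derivative. So the case $c_{a,b}>0$ is the construction of \cite{TV} and \cite{Tsirelson}. The only further datum in the twisted case is the circle valued cocycle $c_{a,b}/|c_{a,b}|$.

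\begin{question*}
Is every product system probabilistic? If not, does every product system embed in a probabilistic, or at least in a twisted probabilistic, product system?
\end{question*}

\subsection{Main results.}

\begin{thm}
\label{main}
Let $E$ be a product system over $(0,\infty)$.
\begin{enumerate}
\item[(1)] $E$ embeds in a twisted probabilistic product system.
\item[(2)] If $E$ has a unit, then $E$ embeds in a probabilistic product system.
\end{enumerate}
\end{thm}

In the model built for (1), $\Omega_t$ is a fixed Polish space and $\nu_t$ is weakly continuous in $t$. The maps $\omega\cdot\omega'$ and $c(\omega,\omega')$ are Borel and do not depend on the time parameters.

Write $\cT(H)$ for the trace class and $\bbp(H)$ for the Polish space of rank one projections. A \emph{Markov semigroup} is a strongly continuous semigroup $\Phi$ of completely positive, trace preserving maps on $\cT(H)$. When the generator has Lindblad's form, stochastic differential equations describe $\Phi$ as an average of random pure states (see \cite{BB}, \cite{Holevo}). The proof of Thm. \ref{main} gives such a description with no hypothesis on the generator.

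\begin{crlre}
\label{unravel}
For every Markov semigroup $\Phi$ on $\cT(H)$, there is a Markov transition function $q_t(p,\cdot)$ on $\bbp(H)$, weakly continuous in $(t,p)\in[0,\infty)\times\bbp(H)$, such that $\Phi_t(p)=\int p'\,q_t(p,dp')$.
\end{crlre}

Our second theorem shows that the twist is needed for most product systems. Let $\cM$ be the set of Markov semigroups on $\cT(\ell^2)$. Say that $\Phi^{n}\to\Phi$ if $\|\Phi^{n}_t(\rho)-\Phi_t(\rho)\|_1\to0$ for every $\rho$, uniformly for bounded $t$. Taking preduals, we regard the set $\cE$ of $E_0$-semigroups on $B(\ell^2)$ as a subset of $\cM$. Both spaces are Polish (Lemma \ref{polish}). The conjugate of a product system $E$ is denoted $\overline{E}$, and an empty tensor product is the trivial product system.

\begin{thm}
\label{rigid}
For each $r\in\bbn$, there is a dense $G_\delta$ set $\mathcal{G}_r\subset\cE^r$ with the following property. Let $(\alpha^1,\ldots,\alpha^r)\in\mathcal{G}_r$ and $k,k'\geq0$. Choose $X_1,\ldots,X_k$ and $Y_1,\ldots,Y_{k'}$, with repetitions allowed, from the list
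\[
E_{\alpha^1},\ldots,E_{\alpha^r},\overline{E}_{\alpha^1},\ldots,\overline{E}_{\alpha^r}.
\]
If $\theta:Y_1\otimes\cdots\otimes Y_{k'}\to X_1\otimes\cdots\otimes X_k$ is a non-zero morphism, then $k=k'$, and there is a permutation $\pi$ such that
\begin{enumerate}
\item[(1)] $Y_j$ and $X_{\pi(j)}$ are the same entry of the list for every $j$, and
\item[(2)] each $\theta_t$ is a scalar multiple of the unitary which permutes the tensor factors according to $\pi$.
\end{enumerate}
\end{thm}

\begin{crlre}
\label{generic}
Let $\alpha\in\mathcal{G}_1$ and $E=E_\alpha$.
\begin{enumerate}
\item[(1)] $E$ is of type III.
\item[(2)] $E$ has no proper subsystem, and its automorphisms are scalar. So the gauge group of $\alpha$ is $\bbr$.
\item[(3)] $E$ is prime: if $E\cong X\otimes Y$, then $X$ or $Y$ has one dimensional fibres.
\item[(4)] $E$ does not embed in any probabilistic product system.
\end{enumerate}
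Moreover, every cocycle conjugacy class is meagre in $\cE$, and there is a Cantor set of $E_0$-semigroups whose classes freely generate an abelian semigroup under the tensor product.
\end{crlre}

The earlier type III examples come from quasi-free and Gaussian constructions (\cite{Powers87}, \cite{Tsirelson}, \cite{BS}, \cite{IS1}, \cite{IS2}) and, recently, from random sets (\cite{Floricel}). Liebscher (\cite{Liebscher}, Section 11) asked for product systems without non-trivial subsystems beyond type I, noting that they would be of type II$_0$ or III. In type II$_0$, prime systems and systems with very few subsystems are known (\cite{JMP}, \cite{Liebscher2}), although a unit always spans a proper subsystem there. Corollary \ref{generic} settles the type III case. As far as we know, none of (2), (3) and (4) had been established for any one parameter system of type III.

Concreteness holds over all closed convex cones (\cite{MS}, \cite{Sundar}). Our last result shows that Thm. \ref{main}, in contrast, is special to one parameter.

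\begin{thm}
\label{cones}
Let $P\subset\bbr^d$ be a closed, pointed, spanning convex cone with $d\geq2$. Then there is a product system over $P$ which embeds in no twisted probabilistic product system.
\end{thm}

We leave open whether every product system over $(0,\infty)$ is itself twisted probabilistic.

Here is an outline of the proofs. An orthonormal basis of $E(2^{-n})$ turns $E(k2^{-n})$ into a space of functions for every $k$, compatibly with the product. If we forget the phases and retain only the joint distributions of these functions, such models form a compact set. We let $n\to\infty$ along an ultrafilter. Concreteness supplies the continuity that makes the limit multiplicative for all real times. The passage through Markov operators is in the spirit of the constructions of stochastic flows in \cite{LR} and \cite{Tsirelson2}. For Part (2), we undo the twist with Skeide's spatial product (\cite{Skeide}).

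For Thm. \ref{rigid}, we encode morphisms by Powers' corners (\cite{Powers03}), which make sense for arbitrary Markov semigroups and are stable under limits. Baire's theorem then reduces the problem to matrix algebras. There we replace each quantum jump by a very fast burst of jumps. We also add very frequent bursts which leave the dynamics unchanged, but which make every non-trivial corner decay rapidly. The statement has a counterpart in ergodic theory, namely minimal self-joinings and generic disjointness (\cite{Rudolph}, \cite{delJunco}).

\textit{Notation:} Hilbert spaces are separable, and inner products are linear in the first variable. For $\xi\neq0$, the projection onto $\bbc\xi$ is denoted $[\xi]$.

\section{An ultrafilter construction}

In this section and the next, $E$ is a product system over $(0,\infty)$. By Arveson's theorem, $E=E_\alpha$ for an $E_0$-semigroup $\alpha$ on $B(H)$, with $H$ infinite dimensional. Replacing $\alpha$ by $\alpha\otimes \mathrm{id}$ on $B(H\otimes\ell^2)$ does not change $E$, and $1\otimes B(\ell^2)$ has a cyclic vector. So we may assume that there are a unit vector $x\in H$ and operators $A_1,A_2,\ldots$ such that
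\begin{equation}
\label{cyclic}
\alpha_t(A_j)=A_j \textrm{ for all } t,j, \qquad \{A_jx:j\in\bbn\}\textrm{ is dense in }H.
\end{equation}
For $\eta\in H$, define $x_t(\eta)\in E(t)$ by $\langle x_t(\eta)|v\rangle=\langle x|v\eta\rangle$ for $v\in E(t)$. Then $t\mapsto x_t(\eta)$ is a measurable section. The subspace $\{x_t(\eta):\eta\in H\}$ is dense in $E(t)$, because $v^*x=0$ implies $v^*A_jx=A_jv^*x=0$ for all $j$.

A \emph{frame} of $E(t)$ is an isometry $w:E(t)\to L^2(\Omega,\mu)$, where $\mu$ is $\sigma$-finite. It determines an isometry $W:H\to L^2(\Omega,\mu;H)$ by $W(v\eta)=w(v)\eta$. We always denote this isometry by the corresponding capital letter. Expanding in an orthonormal basis of $E(t)$, we see that almost everywhere
\begin{equation}
\label{frame}
(W\alpha_t(A)\xi)(\omega)=A\big((W\xi)(\omega)\big),\qquad w(x_t(\eta))(\omega)=\langle (Wx)(\omega)|\eta\rangle.
\end{equation}
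If $w$ and $w'$ are frames of $E(s)$ and $E(t)$, then $vv'\mapsto w(v)\otimes w'(v')$ is a frame of $E(s+t)$. We denote it by $w\otimes w'$. Its associated isometry is $(1\otimes W')W$.

Let $\cL_C$ be the set of functions $f:H\to\bbc$ such that
\[
f(\lambda\xi)=|\lambda|^2f(\xi),\qquad |f(\xi)-f(\eta)|\leq C\|\xi-\eta\|(\|\xi\|+\|\eta\|)
\]
for $\lambda\in\bbc$ and $\xi,\eta\in H$. Put $\cL=\bigcup_C\cL_C$. If $h$ is a Lipschitz function on $\bbp:=\bbp(H)$, then $\xi\mapsto\|\xi\|^2h([\xi])$ belongs to $\cL$. For a frame $w$, set
\[
T_wf(\xi)=\int f\big((W\xi)(\omega)\big)\,d\mu(\omega).
\]
By the Cauchy--Schwarz inequality, $T_w$ maps $\cL_C$ into itself. By Fubini's theorem, $T_{w\otimes w'}=T_wT_{w'}$.

\begin{lmma}
\label{estimates}
\begin{enumerate}
\item[(1)] Let $\varepsilon_\delta(\xi)$ be the supremum of $|T_wf(\xi)-f(\xi)|$ over all $f\in\cL_1$, all $r\leq\delta$ and all frames $w$ of $E(r)$. Then $\varepsilon_\delta(\xi)\to0$ as $\delta\to0$.
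\item[(2)] Let $w^n$ be frames of a fixed fibre $E(t)$, and let $g_n\in\cL_C$ tend to $0$ pointwise along a filter on $\bbn$. Then $T_{w^n}g_n\to0$ pointwise along this filter.
\end{enumerate}
\end{lmma}
\textit{Proof.} (1) Let $\|\xi\|=1$, $p=[\xi]$ and $b=\langle\alpha_r(1-p)\xi|\xi\rangle$. By Eq. \ref{frame}, $\int\|(1-p)W\xi\|^2d\mu=b$. By homogeneity, $\int f(pW\xi)\,d\mu=(1-b)f(\xi)$. Hence $|T_wf(\xi)-f(\xi)|\leq2\sqrt b+b$, and $b\to0$ as $r\to0$.

(2) For a finite rank projection $Q$, comparing $W^n\xi$ with $QW^n\xi$ gives
\[
|T_{w^n}g_n(\xi)|\leq\|\xi\|^2\max_{\eta\in QH,\ \|\eta\|\leq1}|g_n(\eta)|+2C\|\xi\|\,\|\alpha_t(1-Q)\xi\|.
\]
The second term is small for large $Q$. For fixed $Q$, the first term tends to $0$ by equicontinuity. \hfill$\Box$

\medskip
Fix a Borel map $y:\bbp\to H$ with $\|y(\omega)\|=1$ and $[y(\omega)]=\omega$.

\begin{ppsn}
\label{limit}
There are probability measures $\nu_t$ on $\bbp$, weakly continuous in $t>0$, and frames $w_t:E(t)\to L^2(\bbp,\nu_t)$ such that $W_tx=y$ and the operators $T_t:=T_{w_t}$ satisfy $T_sT_t=T_{s+t}$. If $u$ is a normalised unit of $E$, we can arrange that each $w_t(u_t)$ is supported at a single point $o_t\in\bbp$.
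\end{ppsn}
\textit{Proof.} For each $r\leq1$, choose an orthonormal basis of $E(r)$, containing $u_r$ if a unit is given. Let $b_r$ be the frame which sends a vector to its coordinates. For $t>0$ and $n\in\bbn$, put $\delta=2^{-n}$ and write $t=r+k\delta$ with $0<r\leq\delta$ and $k$ an integer. Set
\[
w^n_t=b_r\otimes b_\delta^{\otimes k},\qquad T^n_t=T_{w^n_t}=T_{b_r}S^k,\qquad\textrm{where }S=T_{b_\delta}.
\]
Fix a free ultrafilter $\mathcal U$ on $\bbn$, and define $T_tf(\xi)=\lim_{\mathcal U}T^n_tf(\xi)$. Then $T_t$ preserves each $\cL_C$.

We first prove the semigroup law. Let $f\in\cL_1$. Write $s=r+k\delta$, $t=r'+k'\delta$ and $s+t=r''+k''\delta$ as above, so that $k''-k\in\{k',k'+1\}$. Both $T^n_tf$ and $S^{k''-k}f$ are pointwise within $\varepsilon_\delta$ of $S^{k'}f$. By Lemma \ref{estimates},
\[
T^n_sT^n_tf-T_{b_r}S^{k''}f=T^n_s\big(T^n_tf-S^{k''-k}f\big)\to0
\]
pointwise. Also $|T_{b_r}S^{k''}f-T^n_{s+t}f|\leq2\varepsilon_\delta$. Finally, $T^n_s(T^n_tf-T_tf)\to0$ along $\mathcal U$ by Lemma \ref{estimates}(2). Hence $T_sT_tf=T_{s+t}f$. In particular,
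\begin{equation}
\label{continuity}
|T_{r+t}f-T_tf|\leq\varepsilon_r\qquad(f\in\cL_1).
\end{equation}

Next we show that $T_t$ comes from a frame. Let $\mu$ be the counting measure underlying $w^n_t$, and let $\nu^n_t$ be the image of $\|W^n_tx\|^2d\mu$ under the map $[W^n_tx]$. Choose finite rank projections $Q_j$ with $\|\alpha_t(1-Q_j)x\|^2\leq4^{-j}$. The function $\sum_j2^j\|(1-Q_j)y\|^2$ has compact sublevel sets in $\bbp$, and its $\nu^n_t$-integral is at most $1$. So $(\nu^n_t)_n$ is tight. Its weak limit $\nu_t$ along $\mathcal U$ satisfies
\begin{equation}
\label{law}
\int f(y)\,d\nu_t=T_tf(x)\qquad(f\in\cL).
\end{equation}
By Eq. \ref{continuity}, $\nu_t$ is weakly continuous in $t$. Taking $f=|\langle\cdot|\eta\rangle|^2$ and using Eq. \ref{frame}, we see that
\[
w_t(x_t(\eta)):=\langle y|\eta\rangle
\]
defines a frame of $E(t)$. For this frame $W_tx=y$, and so $W_tA_jx=A_jy$. Therefore
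\[
T_{w_t}f(A_jx)=\int f(A_jy)\,d\nu_t=T_t(f\circ A_j)(x)=T_tf(A_jx),
\]
where the last equality holds because it holds for each $T^n_t$. By Eq. \ref{cyclic}, $T_{w_t}=T_t$.

Suppose that a unit is given. Eq. \ref{law}, applied to $f=|\langle\cdot|\eta\rangle\langle\cdot|\eta'\rangle|$, gives
\[
\int|w_t(v)w_t(v')|\,d\nu_t=\lim_{\mathcal U}\int|w^n_t(v)w^n_t(v')|\,d\mu
\]
for $v=x_t(\eta)$ and $v'=x_t(\eta')$. By density, this holds for all $v,v'\in E(t)$. Now $w^n_t$ comes from an orthonormal basis containing $u_t$. Hence $w_t(u_t)w_t(v)=0$ whenever $v\perp u_t$. It follows that $y=W_tx=w_t(u_t)\,u_t^*x$ almost everywhere on the support of $w_t(u_t)$. So this support is the point $o_t=[u_t^*x]$. \hfill$\Box$

\medskip
We shall use Bhat's dilation theorem (\cite{Bhat96}; see also Chapter 8 of \cite{Arveson}) in the following form. If $\Phi$ is a Markov semigroup on $\cT(H_0)$, there are a separable Hilbert space $H\supset H_0$ and an $E_0$-semigroup on $B(H)$ whose predual restricts to $\Phi$ on $\cT(H_0)$.

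\medskip
\textit{Proof of Corollary \ref{unravel}:} Let $\Phi$ act on $\cT(H_0)$ and let $\alpha$ be a dilation. Tensoring with the identity, we may assume Eq. \ref{cyclic}. For a unit vector $\xi\in H$, let $q_t([\xi],\cdot)$ be the image of $\|W_t\xi\|^2d\nu_t$ under $[W_t\xi]$. The integral of $f(y)$ against this measure is $T_tf(\xi)$. So Prop. \ref{limit} gives the Chapman--Kolmogorov equation. Weak continuity follows from Eq. \ref{continuity}, Lemma \ref{estimates}(1) and the invariance of $\cL_C$. By Eq. \ref{frame}, the barycentre of $q_t(p,\cdot)$ is the image of $p$ under the predual of $\alpha_t$. If $p\in\bbp(H_0)$, this is $\Phi_t(p)\in\cT(H_0)$, and hence $q_t(p,\cdot)$ is carried by $\bbp(H_0)$. \hfill$\Box$

\section{Proof of the embedding theorem}

\textit{Proof of Thm. \ref{main}(1):} Let $F(t)=L^2(\bbp,\nu_t)$. For $\xi\in H$, let $j(n,\xi)$ be the least $j$ with $\|A_jx-\xi\|<2^{-n}$. Define a Borel map $Y:\bbp\times\bbp\to H$ by
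\[
Y(\omega,\omega')=\lim_n A_{j(n,y(\omega))}\,y(\omega'),
\]
with $Y=0$ where the limit does not exist. Since $A_jy=W_tA_jx$, the function $Y(\omega,\cdot)$ represents $W_t(y(\omega))$, for every $\omega$ and every $t$. Thus, for all $s$ and $t$, $Y$ represents $(1\otimes W_t)W_sx$. Write
\[
Y(\omega,\omega')=\lambda(\omega,\omega')\,y(\omega\cdot\omega'),
\]
where $\lambda$ is scalar, $\omega\cdot\omega'=[Y(\omega,\omega')]$ if $Y\neq0$, and $\omega\cdot\omega'$ is a fixed point otherwise.

For $f\in\cL$, we have $\iint f(Y)\,d\nu_sd\nu_t=T_sT_tf(x)=\int f(y)\,d\nu_{s+t}$. This says that the map $(\omega,\omega')\mapsto\omega\cdot\omega'$ sends $|\lambda|^2(\nu_s\times\nu_t)$ to $\nu_{s+t}$. Hence
\[
(V_{s,t}g)(\omega,\omega')=\lambda(\omega,\omega')g(\omega\cdot\omega')
\]
defines an isometry $V_{s,t}:F(s+t)\to F(s)\otimes F(t)$. It sends $\langle y|\eta\rangle$ to $\langle Y|\eta\rangle$. By Eq. \ref{frame}, this means that $V_{s,t}w_{s+t}$ and $w_s\otimes w_t$ agree on every $x_{s+t}(\eta)$. So
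\begin{equation}
\label{multiplicative}
V_{s,t}w_{s+t}(vv')=w_s(v)\otimes w_t(v')\qquad(v\in E(s),\ v'\in E(t)).
\end{equation}

We claim that $V_{s,t}$ is onto. Let $(e_j)$ be an orthonormal basis of $H$, and let $\eta_0=\sum_jz^je_j$ with $0<z<1$. For each $\omega$, $\langle y(\omega)|\eta_0\rangle$ vanishes for only countably many $z$. By Fubini's theorem, we can fix $z$ so that $\Omega=\{\omega:\langle y(\omega)|\eta_0\rangle\neq0\}$ is conull for $\nu_s$ and for $\nu_t$. By Eq. \ref{multiplicative}, every function $\langle y|\eta\rangle\otimes\langle y|\eta'\rangle$ lies in the range of $V_{s,t}$. Taking $\eta=\eta'=\eta_0$, we see that $\lambda\neq0$ almost everywhere. Taking quotients, we see that
\[
\frac{\langle y(\omega)|e_j\rangle}{\langle y(\omega)|\eta_0\rangle}\qquad\textrm{and}\qquad\frac{\langle y(\omega')|e_j\rangle}{\langle y(\omega')|\eta_0\rangle}
\]
agree almost everywhere with Borel functions of $\omega\cdot\omega'$. These countably many quotients separate the points of $\Omega\times\Omega$. So $(\omega,\omega')\mapsto\omega\cdot\omega'$ is injective on a conull set, and is an isomorphism of measure classes. This proves the claim.

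Define $fg=V_{s,t}^*(f\otimes g)$. This is Eq. \ref{model} with $c=1/\lambda$. To prove associativity, note that $(V_{r,s}\otimes1)V_{r+s,t}$ and $(1\otimes V_{s,t})V_{r,s+t}$ have the form $g\mapsto\lambda_i\,(g\circ m_i)$, $i=1,2$, with $\lambda_i\neq0$ almost everywhere. By Eq. \ref{multiplicative}, they agree on the functions $\langle y|\eta\rangle$. So $\lambda_1y(m_1)=\lambda_2y(m_2)$ almost everywhere. This forces $m_1=m_2$ and $\lambda_1=\lambda_2$.

The integral of a fixed Borel function against $\nu_t$, or against $\nu_s\times\nu_t$, is Borel in the parameters, by weak continuity. Hence the bounded Borel functions on $\bbp$, regarded as constant sections, make $F$ a measurable field. The product is measurable because $\lambda$ and $\omega\cdot\omega'$ are fixed Borel maps. Finally, $w$ is multiplicative by Eq. \ref{multiplicative}. It is measurable because it sends the sections $x_t(\eta)$ to constant sections. \hfill$\Box$

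\medskip
The following facts about subsystems are contained in Liebscher's work (\cite{Liebscher}). We include the short proof.

\begin{lmma}
\label{subsystems}
Let $X$ and $X'$ be subsystems of a product system $G$ over $(0,\infty)$. Then the projections onto the spaces $X(t)$ form a measurable field. Moreover, $X(t)$ and $X'(t)$ are not orthogonal for small $t$.
\end{lmma}
\textit{Proof.} Write $G=E_\beta$, with $\beta$ acting on $B(K)$. Let $P_t$ be the projection onto the closed span of $X(t)K$. The projection of $G(t)$ onto $X(t)$ is $v\mapsto P_tv$. Since $P_t$ decreases in $t$, it is measurable. Also $P_t$ commutes with $\beta_s(B(K))$ for $s\geq t$. So the non-zero projection $\lim_{t\to0}P_t$ commutes with every $\beta_s(A)$, and hence with $B(K)$. Thus $P_t\to1$ strongly. The same holds for the projections $P'_t$ of $X'$, and so $P_tP'_t\neq0$ for small $t$. \hfill$\Box$

\medskip
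\textit{Proof of Thm. \ref{main}(2):} Let $u$ be a normalised unit, and let $F$ be as above, with $w_t(u_t)$ supported at $o_t$. Put $\tau=c/|c|$, and write $w_t(u_t)=\overline{z}_tm_t$ with $m_t\geq0$ and $z_t\in\bbt$. Since $u$ is multiplicative,
\[
o_s\cdot o_t=o_{s+t},\qquad z_{s+t}=\overline{\tau(o_s,o_t)}\,z_sz_t.
\]
The cocycle identity for $c$, which expresses associativity, holds for $|c|$ and $\tau$ separately. So, for $k\in\bbz$, replacing $c$ by $|c|\tau^k$ gives a product system $F_k$ with the same fibres as $F$. It has the normalised unit $u^k_t=\overline{z}_t^{\,k}m_t$, and $F_1=F$.

Let $G$ be the infinite tensor product of the $F_k$ with respect to these units. Filling the other slots with the units, we regard each $F_k$ as a subsystem of $G$. Then all the $u^k$ become one unit of $G$, and the spaces $F_k(t)\ominus\bbc u^k_t$ are mutually orthogonal. Let $D(t)$ be the closed span of $\bigcup_kF_k(t)$. Define
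\[
\Omega_t=\{(o_t,z_t)\}\cup\big((\bbp\setminus\{o_t\})\times\bbt\big),
\]
with mass $\nu_t(\{o_t\})$ at the first point, and the product of $\nu_t$ and Haar measure on the rest. Send $f\in F_k(t)$ to the function $(\omega,z)\mapsto f(\omega)z^k$. By Fourier expansion, this identifies $D(t)$ with $L^2(\Omega_t)$. The inclusion $D(s+t)\subset D(s)\otimes D(t)$ then sends $h$ to the function
\begin{equation}
\label{inclusion}
\big((\omega,z),(\omega',z')\big)\mapsto|c(\omega,\omega')|^{-1}\,h\big(\omega\cdot\omega',\ \overline{\tau(\omega,\omega')}\,zz'\big).
\end{equation}
Indeed, this is correct for $h\in F_k(s+t)$ by the definition of $F_k$. Moreover, the formula defines an isometry, because away from $(o_s,o_t)$ at least one of $z,z'$ is uniformly distributed.

For a partition $t=t_1+\cdots+t_n$, the closed span of $D(t_1)\cdots D(t_n)$ in $G(t)$ is $L^2(\Omega_{t_1}\times\cdots\times\Omega_{t_n})$. These spaces increase under refinement. Let $\widehat F(t)$ be the closure of their union. Then $\widehat F$ is a subsystem of $G$ containing $F$; it is the spatial product of the $F_k$ in the sense of \cite{Skeide}. It is measurable by Lemma \ref{subsystems}.

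By Eq. \ref{inclusion}, the connecting maps commute with complex conjugation and with the modulus. Both operations are Lipschitz, and so they extend to $\widehat F(t)$. This makes $\widehat F(t)$ the complexification of a separable Banach lattice in which disjoint elements are orthogonal. By Kakutani's representation theorem (\cite{LT}, Thm. 1.b.2), it is the $L^2$-space of a standard probability space.

Products of non-negative functions are non-negative, since this is so for every pair of partitions. Therefore the unitary $\widehat F(s)\otimes\widehat F(t)\to\widehat F(s+t)$ preserves positivity, and so does its adjoint. Two non-negative functions are orthogonal exactly when their supports are disjoint. So this unitary induces an isomorphism of the measure algebras, and has the form of Eq. \ref{model} with a positive weight. Thus $\widehat F$ is probabilistic. \hfill$\Box$

\section{Markov semigroups and their corners}

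In this section and the next, $H=\ell^2$, and $H_n$ is the span of the first $n$ basis vectors. A basic neighbourhood of $\Phi\in\cM$ consists of the semigroups which are close to $\Phi$ on some $\cT(H_m)$, uniformly on a bounded time interval.

\begin{lmma}
\label{polish}
The space $\cM$ is Polish, and $\cE$ is a dense $G_\delta$ subset of it.
\end{lmma}
\textit{Proof.} Evaluation at the matrix units identifies $\cM$ with a closed subset of a countable power of $C([0,\infty),\cT(H))$. So $\cM$ is Polish.

For $A=A^*$, the function $\Phi\mapsto\langle\Phi_t^*(A^2)\xi|\xi\rangle-\|\Phi_t^*(A)\xi\|^2$ is non-negative and upper semicontinuous. So its zero set is a $G_\delta$. Intersect these sets over rational $t$, a countable dense set of $\xi$, and a countable dense set of compact self-adjoint $A$. For $\Phi$ in the intersection and $t$ rational, the multiplicative domain of $\Phi_t^*$ contains the compact operators. By normality, $\Phi^*_t$ is an endomorphism. The Kadison--Schwarz inequality shows that $\Phi_s^*(B)\to B$ strongly as $s\to0$. So $\Phi^*_{t+s}(A)\to\Phi^*_t(A)$ strongly as $s\downarrow0$, and every $\Phi^*_t$ is an endomorphism. Thus the intersection is $\cE$.

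Given $\Phi\in\cM$, take a dilation $\alpha$ on $K\supset H$. Choose unitaries $U_n:K\to H$ which fix $H_n$ pointwise. Then $U_n\rho U_n^*\to\rho$ uniformly on compact subsets of $\cT(H)$. So the conjugates of $\alpha$ by $U_n$ converge to $\Phi$. \hfill$\Box$

\begin{lmma}
\label{finite}
Let $O\subset\cM$ be open and non-empty. For every large $n$, there is a Markov semigroup $\Psi$ on $\cT(H_n)$ with the following property. Any sequence in $\cM$ whose restrictions to $\cT(H_n)$ converge to $\Psi$, uniformly for bounded $t$, eventually lies in $O$.
\end{lmma}
\textit{Proof.} Let $\Phi\in O$. Let $P_n$ be the projection onto $H_n$, and put $C_n(\rho)=P_n\rho P_n+\tr((1-P_n)\rho)P_1$. By Hille's exponential formula, $\exp(t(\Phi_h-1)/h)$ converges to $\Phi$ in $\cM$ as $h\to0$. For fixed $h$, it is the limit of the Markov semigroups $\exp(t(C_n\Phi_h-1)/h)$, which leave $\cT(H_n)$ invariant. Fix a basic neighbourhood of $\Phi$ inside $O$. For small $h$ and large $n$, the last semigroup lies in it, and its restriction to $\cT(H_n)$ serves as $\Psi$. \hfill$\Box$

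\medskip
Write $\cT(K',K)$ for the trace class operators from $K'$ to $K$. The next definition is that of Powers (\cite{Powers03}), with continuity omitted.

\begin{dfn}
Let $\Phi$ and $\Phi'$ be Markov semigroups on $\cT(K)$ and $\cT(K')$. A \emph{corner} between them is a semigroup $\gamma=\{\gamma_t\}_{t>0}$ of linear maps on $\cT(K',K)$ such that, for every $t$, the following map is completely positive:
\[
\begin{bmatrix}\rho_{11}&\rho_{12}\\ \rho_{21}&\rho_{22}\end{bmatrix}\mapsto
\begin{bmatrix}\Phi_t(\rho_{11})&\gamma_t(\rho_{12})\\ \gamma_t(\rho_{21}^*)^*&\Phi'_t(\rho_{22})\end{bmatrix}.
\]
\end{dfn}

Let $\xi\in K$ and $\eta\in K'$ be unit vectors, let $\rho=\langle\cdot|\eta\rangle\xi$, and let $e,e'$ be projections. Applying the block map to $[\xi\oplus\eta]$, we obtain
\begin{equation}
\label{domination}
\|e\gamma_t(\rho)e'\|_1^2\leq\tr\big(e\Phi_t([\xi])\big)\,\tr\big(e'\Phi'_t([\eta])\big).
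\end{equation}
In particular, $\gamma_t$ is a contraction. Also, if $\Phi$ and $\Phi'$ leave $\cT(K_0)$ and $\cT(K'_0)$ invariant, then $\gamma$ leaves $\cT(K'_0,K_0)$ invariant.

Suppose that $\Phi$ and $\Phi'$ are $E_0$-semigroups, with product systems $X$ and $Y$, and let $\theta:Y\to X$ be a morphism. Identify $K=X(t)\otimes K$ and $K'=Y(t)\otimes K'$ by multiplication. Let $\gamma^\theta_t$ be the predual of the map
\begin{equation}
\label{corner of morphism}
B(K,K')\ni A\mapsto\theta_t^*\otimes A\in B(K,K').
\end{equation}
Since $\theta$ is multiplicative, $\gamma^\theta$ is a semigroup. The dual of the block map is a compression of $A\mapsto\left[\begin{smallmatrix}1&\theta_t\\ \theta_t^*&1\end{smallmatrix}\right]\otimes A$, and hence is completely positive. So $\gamma^\theta$ is a corner. Clearly $\gamma^\theta_t$ determines $\theta_t$.

In finite dimensions, the generators of Markov semigroups are the maps
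\[
\rho\mapsto J\rho+\rho J^*+\sum_iL_i\rho L_i^*,\qquad\textrm{where } J+J^*+\sum_iL_i^*L_i=0
\]
(\cite{Lindblad}). We call $(J;L_1,L_2,\ldots)$ \emph{Lindblad data}. The following lemma is the counterpart, for corners, of Bhat's description of the local cocycles of CCR flows (\cite{Bhat01}).

\begin{lmma}
\label{generator}
Let $K,K'$ be finite dimensional, and let $\Phi,\Phi'$ have Lindblad data $(J;L_i)$ and $(J';L'_j)$. Assume that each of the families $\{1,L_i\}$ and $\{1,L'_j\}$ is linearly independent. Let $\gamma$ be a corner with $\gamma_1\neq0$. Then $\gamma_t=\chi(t)e^{tG}$, where $|\chi(t)|=1$, $e^{tG}$ is a corner, and
\[
G(\rho)=\Big(J+\sum_ia_iL_i\Big)\rho+\rho\Big(J'+\sum_jb_jL'_j\Big)^*+\sum_{i,j}\Theta_{ij}L_i\rho L_j'^*-c\rho.
\]
Here $\Theta$ is a contraction, $c\geq0$, $\|a\|^2\leq2c$ and $\|b\|^2\leq2c$.
\end{lmma}
\textit{Proof.} Identify a linear map $\rho\mapsto\sum_pA_p\rho B_p^*$ with the form $(\phi,\psi)\mapsto\sum_p\phi(A_p)\overline{\psi(B_p)}$ on pairs of linear functionals. By Choi's criterion, complete positivity of the block map says that
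\begin{equation}
\label{choi}
\Phi_t(\phi,\phi)+\Phi'_t(\psi,\psi)+2\re\gamma_t(\phi,\psi)\geq0
\end{equation}
for all $\phi\in B(K)^*$ and $\psi\in B(K')^*$. As $t\to0$, the first two terms tend to $|\phi(1)|^2$ and $|\psi(1)|^2$. So every limit point of $\gamma_t$ is a scalar. This scalar has modulus one, because $0<\|\gamma_1\|\leq\|\gamma_t\|^{\lfloor1/t\rfloor}\leq1$. Thus $\gamma$ extends to a homomorphism from $\bbr$ to $GL(\cT(K',K))$ which is continuous modulo $\bbt$. Lifting this one parameter subgroup, we get $\gamma_t=\chi(t)e^{tG}$. Multiplying $\gamma_t$ by a phase preserves Eq. \ref{choi}, and so $e^{tG}$ is a corner.

Put $G_0(\rho)=G(\rho)-J\rho-\rho J'^*$, $x_i=\phi(L_i)$ and $y_j=\psi(L'_j)$. If $\phi(1)+\psi(1)=0$, then Eq. \ref{choi} for $e^{tG}$ is an equality at $t=0$. On differentiating, the terms in $J$ and $J'$ cancel, and we obtain
\begin{equation}
\label{ccp}
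\|x\|^2+\|y\|^2+2\re G_0(\phi,\psi)\geq0.
\end{equation}
If $\phi_0$ annihilates $1$ and all the $L_i$, any multiple of $\phi_0$ may be added to $\phi$. Hence $G_0(\phi_0,\cdot)=0$. The same holds in the second variable. So $G$ has the stated form for some $a,b,\Theta,c$. Changing $\chi$, we can assume that $c$ is real.

By linear independence, $x$, $y$ and $\phi(1)=-\psi(1)$ can be prescribed freely. The case $\phi(1)=0$ of Eq. \ref{ccp} gives $\|\Theta\|\leq1$. For $\phi(1)=1$, the choices $(x,y)=(\overline a,0)$ and $(x,y)=(0,-\overline b)$ give the bounds on $a$ and $b$. \hfill$\Box$

\section{Proof of the rigidity theorem}

Fix $r$. A \emph{letter} is a pair $(\beta,\pm)$ with $1\leq\beta\leq r$. Given $\vec\Phi=(\Phi^1,\ldots,\Phi^r)\in\cM^r$, the letter $(\beta,+)$ stands for $\Phi^\beta$. The letter $(\beta,-)$ stands for the semigroup $\rho\mapsto\overline{\Phi^\beta_t(\overline\rho)}$, where the bar denotes entrywise conjugation. For an $E_0$-semigroup, this operation conjugates the product system.

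Fix two words in these letters, of lengths $k$ and $k'$, with $k+k'\geq1$. Let $\Phi$ and $\Phi'$ be the corresponding tensor product semigroups, on $\cT(H^{\otimes k})$ and $\cT(H^{\otimes k'})$. A \emph{matching} is a bijection $\pi$ from the positions of the second word to those of the first which preserves the letters. It gives a unitary $U_\pi:H^{\otimes k'}\to H^{\otimes k}$. Set
\[
\gamma^\pi_t(\rho)=U_\pi\Phi'_t(U_\pi^*\rho),\qquad \Triv(\vec\Phi)=\{0\}\cup\{z\gamma^\pi_1:|z|\leq1,\ \pi\textrm{ a matching}\}.
\]
For $E_0$-semigroups, $\gamma^\pi$ is the corner of the morphism $v\mapsto U_\pi vU_\pi^*$, which permutes the factors.

Let $\|\cdot\|_m$ denote the norm of the restriction of a map to $\cT(H_m^{\otimes k'},H_m^{\otimes k})$. Let $\mathcal B_m$ be the set of those $\vec\Phi$ for which some corner $\gamma$ between $\Phi$ and $\Phi'$ satisfies
\begin{equation}
\label{bad}
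\|\gamma_1-\sigma\|_m\geq1/m\qquad\textrm{for all }\sigma\in\Triv(\vec\Phi).
\end{equation}
We shall show that $\mathcal B_m$ is closed and has empty interior.

\begin{ppsn}
\label{closed}
The set $\mathcal B_m$ is closed in $\cM^r$.
\end{ppsn}
\textit{Proof.} Let $\vec\Phi^{n}\to\vec\Phi$, and let $\gamma^n$ be corners satisfying Eq. \ref{bad} for $\vec\Phi^n$. The tensor product semigroups converge as well. By Eq. \ref{domination}, for fixed $t$ and $\rho$, the operators $\gamma^n_t(\rho)$ are approximated in trace norm by their finite dimensional compressions, uniformly in $n$. So $\gamma_t(\rho)=\lim_{\mathcal U}\gamma^n_t(\rho)$ exists in trace norm, where $\mathcal U$ is a free ultrafilter. The semigroup law and complete positivity survive strong limits of contractions. So does Eq. \ref{bad}. \hfill$\Box$

\medskip
Let $\Psi^1,\ldots,\Psi^r$ be Markov semigroups on $\cT(H_n)$. We now construct perturbations of them, depending on two parameters $R,\kappa\geq1$. Choose distinct numbers $\zeta^1,\ldots,\zeta^r\in\bbt$ with positive imaginary parts.

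Fix $\beta$, and let $(J;L_1,\ldots,L_d)$ be Lindblad data for $\Psi^\beta$. Adding zeros, we may assume that $d\geq1$ is the same for all $\beta$. Append the scalars
\[
L_{d+1}=R,\qquad L_{d+2}=R,\qquad L_{d+3}=R\zeta^\beta.
\]
We attach to $H_n$ a \emph{counter} $\bbc^{d+4}$ with levels $0,1,\ldots,d+3$ and matrix units $e_{\ell,\ell'}$. On $H_n\otimes\bbc^{d+4}$, define
\begin{gather*}
A=\sum_{\ell=1}^{d+3}L_\ell\otimes e_{\ell,0},\qquad S=\sum_{\ell=1}^{d+3}1\otimes e_{\ell-1,\ell},\\
e=1\otimes(1-e_{0,0}),\qquad \widetilde J=\big(J-\tfrac32R^2\big)\otimes e_{0,0}.
\end{gather*}
Since $A^*A=-\widetilde J-\widetilde J^*$ and $S^*S=e$, the triple $(\widetilde J-\frac\kappa2e;\,A,\sqrt\kappa S)$ is a set of Lindblad data. Informally, the jump $L_\ell$ raises the counter to level $\ell$, and the counter then returns to $0$ in $\ell$ fast steps. The operators $1,A,S$ are linearly independent.

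Identify $H_n\otimes\bbc^{d+4}$ with $H_{n(d+4)}$ by a bijection of the standard bases, so that level $0$ is $H_n$. Extending the operators by zero, we obtain $\Phi^\beta_{R,\kappa}\in\cM$, and hence $\vec\Phi_{R,\kappa}\in\cM^r$.

We use a subscript $i$ for the objects attached to the $i$-th letter of the first word, with operators acting on the $i$-th tensor factor. For the second word we use a subscript $j$ and a prime. For a letter $(\beta,-)$ all data are conjugated, so that $\zeta^\beta$ becomes $\overline{\zeta^\beta}$. Thus $\zeta_i=\zeta'_j$ if and only if the two letters are equal. Put
\[
\cV=\cT\big(H_{n(d+4)}^{\otimes k'},H_{n(d+4)}^{\otimes k}\big),\qquad\cV_0=\cT\big(H_n^{\otimes k'},H_n^{\otimes k}\big).
\]
Every corner for $\vec\Phi_{R,\kappa}$ leaves $\cV$ invariant. On $\cV$, the generators in Lemma \ref{generator} have the form
\begin{equation}
\label{G}
G=-c+\kappa\big(\cQ-\tfrac12N\big)+\mathcal J+\mathcal P+\mathcal C+\sqrt\kappa\,\mathcal D,
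\end{equation}
where
\begin{align*}
N\rho&=\sum_ie_i\rho+\sum_j\rho e'_j, & \mathcal J\rho&=\sum_i\widetilde J_i\rho+\sum_j\rho\widetilde J_j'^*,\\
\cQ\rho&=\sum_{i,j}q_{ij}S_i\rho S_j'^*, & \mathcal P\rho&=\sum_{i,j}p_{ij}A_i\rho A_j'^*.
\end{align*}
Here $p$ and $q$ are $k\times k'$ contractions, being submatrices of $\Theta$. The term $\mathcal C\rho$ is a linear combination of the $A_i\rho$ and $\rho A_j'^*$. The term $\mathcal D\rho$ is a linear combination of the $S_i\rho$, $\rho S_j'^*$, $S_i\rho A_j'^*$ and $A_i\rho S_j'^*$. The coefficients in $\mathcal C$ and $\mathcal D$ have modulus at most $1+\sqrt{2c}$.

For $k\times k'$ contractions $p$ and $q$, define an operator $G_{p,q}$ on $\cV_0$ and a number $\Delta(p,q)$ by
\begin{align*}
G_{p,q}\rho&=\sum_iJ_i\rho+\sum_j\rho J_j'^*+\sum_{i,j}\sum_{\ell=1}^dp_{ij}q_{ij}^\ell\,L_{\ell,i}\,\rho\,L_{\ell,j}'^*,\\
\Delta(p,q)&=\tfrac32(k+k')-\sum_{i,j}p_{ij}q_{ij}^{d+1}\big(1+q_{ij}+q_{ij}^2\zeta_i\overline{\zeta'_j}\big).
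\end{align*}
Neither depends on $R$. The powers of $q$ are taken entry by entry, and this is the source of the rigidity.

\begin{lmma}
\label{delta}
We have $\re\Delta(p,q)\geq0$. If equality holds, then $p=q$ is the permutation matrix of a matching $\pi$. In that case $e^{G_{p,q}}$ is the map $\gamma_1^\pi$ associated with $\vec\Psi=(\Psi^1,\ldots,\Psi^r)$.
\end{lmma}
\textit{Proof.} By the Cauchy--Schwarz inequality, every row sum and every column sum of the matrix $(|p_{ij}q_{ij}|)$ is at most $1$. So the sum in the definition of $\Delta$ has modulus at most $3\min(k,k')$. This proves the inequality.

Suppose that equality holds. Then $k=k'$ and every row sum is $1$. Moreover, whenever $p_{ij}q_{ij}\neq0$,
\[
p_{ij}q_{ij}^{d+1}=p_{ij}q_{ij}^{d+2}=p_{ij}q_{ij}^{d+3}\zeta_i\overline{\zeta'_j}=|p_{ij}q_{ij}|.
\]
For such $i,j$, we get $q_{ij}=1$, $\zeta_i=\zeta'_j$ and $p_{ij}>0$. If a contraction has an entry $1$, the other entries in that row and column vanish. So $q$ is the permutation matrix of a matching, and the row sums then force $p=q$. Finally, $U_\pi L'_{\ell,j}U_\pi^*=L_{\ell,\pi(j)}$, and similarly for $J$. So $G_{p,q}$ is the generator of $\gamma^\pi$. \hfill$\Box$

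\medskip
The next lemma is an adiabatic elimination of the counters (compare \cite{BHS}). We prove it directly, since the coefficients of $G$ need not be bounded.

\begin{lmma}
\label{fast}
Fix $R$, and let $\kappa\to\infty$ along a sequence. For each $\kappa$, let $e^{tG}$ be a corner on $\cV$, with $G$ as in Eq. \ref{G}. Let $\rho\in\cV_0$.
\begin{enumerate}
\item[(1)] If $c\to\infty$, then $e^G\rho\to0$.
\item[(2)] Suppose that $c,p,q,\mathcal C,\mathcal D$ converge, and denote the limits by the same letters. Then, uniformly for bounded $t$,
\[
e^{tG}\rho\to e^{-t(c+R^2\Delta(p,q))}e^{tG_{p,q}}\rho.
\]
\end{enumerate}
\end{lmma}
\textit{Proof.} Implied constants may depend on $R$ and $\rho$, but not on $\kappa$ or $t$. Consider one tensor factor, and let $\Lambda=\sum_\ell\ell\,(1\otimes e_{\ell,\ell})$. The dual of the generator of $\Phi^\beta_{R,\kappa}$ sends $\Lambda$ to
\[
A^*\Lambda A-\kappa e\leq\|A^*\Lambda A\|-\frac{\kappa}{d+3}\Lambda.
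\]
So, if the counter starts at level $0$, the expectation of $e\leq\Lambda$ is $O(\kappa^{-1})$ at all times. Put $\rho(t)=e^{tG}\rho$. By Eq. \ref{domination},
\begin{equation}
\label{apriori}
e_i\rho(t)=O(\kappa^{-1/2}),\qquad\rho(t)e'_j=O(\kappa^{-1/2}),\qquad e_i\rho(t)e'_j=O(\kappa^{-1}).
\end{equation}

The map $N$ counts the counters, on both sides, which are not at level $0$. It is diagonalisable, with kernel $\cV_0$. Let $\cV_1$ be its range, and let $\Pi$ be the projection onto $\cV_0$ along $\cV_1$. Then $N,\cQ,\mathcal D$ vanish on $\cV_0$, the ranges of $\mathcal P$ and $\mathcal C$ lie in $\cV_1$, and $\mathcal J$ commutes with $\Pi$. Write $\rho(t)=\rho_0(t)+\rho_1(t)$ accordingly. By Eq. \ref{apriori}, $\rho_1(t)=O(\kappa^{-1/2})$.

(1) Since $S=Se$, Eq. \ref{apriori} gives
\[
\frac{d\rho_0}{dt}+c\rho_0=\Pi\big(\kappa\cQ+\mathcal J+\sqrt\kappa\,\mathcal D\big)\rho(t)=O(1+\sqrt c).
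\]
Hence $\rho_0(1)=e^{-c}\rho+O\big((1+\sqrt c)/c\big)\to0$.

(2) Write $G$ as a block matrix with respect to $\cV_0\oplus\cV_1$. Then
\[
G_{00}=\mathcal J-c,\quad G_{10}=\mathcal P+\mathcal C,\quad\kappa^{-1}G_{01}\to\Pi\cQ,\quad\kappa^{-1}G_{11}\to(1-\Pi)\cQ-\tfrac12N.
\]
The last limit is invertible on $\cV_1$, because $N$ is invertible there and preserves the sum of the levels of the counters, whereas $\cQ$ lowers it. So $-G_{01}G_{11}^{-1}$ converges to a map $M:\cV_1\to\cV_0$.

Put $z(t)=\rho_0(t)-G_{01}G_{11}^{-1}\rho_1(t)$. Then $z(0)=\rho$ and $z(t)-\rho(t)=O(\kappa^{-1/2})$. Moreover,
\[
\frac{dz}{dt}=\big(G_{00}-G_{01}G_{11}^{-1}G_{10}\big)\rho_0=\big(\mathcal J-c+M(\mathcal P+\mathcal C)\big)z+o(1),
\]
where the last expression uses the limiting coefficients. By Gronwall's inequality, $\rho(t)$ converges, uniformly for bounded $t$, to the orbit of $\rho$ under the semigroup generated by $\mathcal J-c+M(\mathcal P+\mathcal C)$.

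It remains to compute $M$. Extend it by the identity on $\cV_0$. Its definition then reads
\[
\tfrac12MN\sigma=M\cQ\sigma\qquad(\sigma\in\cV_1).
\]
If $N\sigma=\sigma$, then only one counter is away from level $0$. So $\cQ\sigma=0$, and hence $M\sigma=0$. In particular, $M\mathcal C=0$ on $\cV_0$. Next, suppose that in $\sigma$ the $i$-th left counter is at level $\ell\geq1$, the $j$-th right counter is at level $\ell'\geq1$, and the others are at level $0$. Then $N\sigma=2\sigma$, and so $M\sigma=q_{ij}M(S_i\sigma S_j'^*)$. Iterating, we find that $M\sigma=0$ if $\ell\neq\ell'$, and that $M\sigma=q_{ij}^\ell S_i^\ell\sigma(S_j'^*)^\ell$ if $\ell=\ell'$. Therefore
\[
M\mathcal P\rho=\sum_{i,j}\sum_{\ell=1}^{d+3}p_{ij}q_{ij}^\ell\,L_{\ell,i}\,\rho\,L_{\ell,j}'^*.
\]
Separating the terms with $\ell>d$, we get $\mathcal J+M\mathcal P=G_{p,q}-R^2\Delta(p,q)$ on $\cV_0$. \hfill$\Box$

\medskip
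The semigroup $\Phi^\beta_{R,\kappa}$ is a corner between itself and itself, with $p=q=1$ and with $c$, $\mathcal C$ and $\mathcal D$ equal to zero. So Lemma \ref{fast}(2), applied to words of length one, shows that for each fixed $R$,
\begin{equation}
\label{approx}
\Phi^\beta_{R,\kappa}\to\Psi^\beta\ \textrm{ on }\cT(H_n)\textrm{ as }\kappa\to\infty,\textrm{ uniformly for bounded }t.
\end{equation}

\begin{ppsn}
\label{nowhere dense}
The set $\mathcal B_m$ has empty interior in $\cM^r$.
\end{ppsn}
\textit{Proof.} Suppose that $\mathcal B_m$ contains a product $O_1\times\cdots\times O_r$ of non-empty open sets. Choose a common $n\geq m$ and semigroups $\Psi^\beta$ for $O_\beta$ as in Lemma \ref{finite}.

Fix $R\in\bbn$. By Eq. \ref{approx}, $\vec\Phi_{R,\kappa}\in\mathcal B_m$ for all large $\kappa\in\bbn$. Pick a corner satisfying Eq. \ref{bad} and restrict it to $\cV$. It is non-zero at time $1$, since $0\in\Triv(\vec\Phi_{R,\kappa})$. Eq. \ref{bad} is insensitive to phases. So, by Lemma \ref{generator}, it holds for some $e^{G}$ with $G$ as in Eq. \ref{G}.

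By Lemma \ref{fast}(1), $c$ stays bounded as $\kappa\to\infty$. Hence so do all the other coefficients, and we may pass to a subsequence along which they converge. Lemma \ref{fast}(2) and Eq. \ref{approx} give contractions $p_R,q_R$ and a number $c_R\geq0$ such that
\begin{equation}
\label{far}
\big\|z_Re^{G_{p_R,q_R}}-\sigma\big\|_m\geq1/m\qquad\textrm{for all }\sigma\in\Triv(\vec\Psi),
\end{equation}
where $z_R=e^{-c_R-R^2\Delta(p_R,q_R)}$. By Lemma \ref{delta}, $|z_R|\leq1$.

Now let $R\to\infty$ along a subsequence for which $(z_R,p_R,q_R)$ has a limit $(z,p,q)$. If $z\neq0$, then $R^2\re\Delta(p_R,q_R)$ is bounded, and so $\re\Delta(p,q)=0$. By Lemma \ref{delta}, $ze^{G_{p,q}}\in\Triv(\vec\Psi)$. This also holds if $z=0$. In both cases, Eq. \ref{far} fails for large $R$, which is a contradiction. \hfill$\Box$

\medskip
\textit{Proof of Thm. \ref{rigid}:} Let $\mathcal G_r$ be obtained from $\cE^r$ by removing the sets $\mathcal B_m$, for all $m$ and all pairs of words. By Lemma \ref{polish}, Prop. \ref{closed}, Prop. \ref{nowhere dense} and Baire's theorem, $\mathcal G_r$ is a dense $G_\delta$ in $\cM^r$, and hence in $\cE^r$.

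Let $\theta$ be as in the statement. The case $k=k'=0$ is trivial. Otherwise, for each $m$, the map $\gamma^\theta_1$ is within $1/m$ of $\Triv(\vec\alpha)$ in the seminorm $\|\cdot\|_m$. There are only finitely many matchings, and the unit disc is compact. So $\gamma^\theta_1\in\Triv(\vec\alpha)$. By Eq. \ref{corner of morphism}, $\theta_1$ is a non-zero multiple of $\pi_1$, where $\pi_t$ denotes the permutation unitary of some matching $\pi$. For $t<1$, we have $\theta_1=\theta_t\otimes\theta_{1-t}$ and $\pi_1=\pi_t\otimes\pi_{1-t}$. So $\theta_t$ is a multiple of $\pi_t$. By multiplicativity, this holds for all $t$. \hfill$\Box$

\medskip
\textit{Proof of Corollary \ref{generic}:} A normalised unit is a non-zero morphism from the trivial product system to $E$. So (1) is the case $k=1$, $k'=0$ of Thm. \ref{rigid}. The projections onto a subsystem form a non-zero morphism of $E$ into itself. So (2) is the case $k=k'=1$.

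If $E=X\otimes Y$, then exchanging the two copies of $X$ is an automorphism of $E\otimes E$. It is a multiple of the identity only if $X$ has one dimensional fibres. It is a multiple of the flip of $E\otimes E$ only if $Y$ has one dimensional fibres. This proves (3).

Suppose that $E$ is a subsystem of a probabilistic product system $F$. Since $c_{s,t}$ is real, complex conjugation of functions is a multiplicative antiunitary map $C$ on $F$. So $CE$ is a subsystem of $F$ which is algebraically isomorphic to $\overline E$. By Lemma \ref{subsystems}, the orthogonal projection of $CE$ into $E$ is a non-zero morphism. This contradicts Thm. \ref{rigid}, and proves (4).

By the Kuratowski--Ulam theorem (\cite{Kechris}, Thm. 8.41), for a comeagre set of $\alpha$, the set of $\alpha'$ with $(\alpha,\alpha')\in\mathcal G_2$ is comeagre. A non-meagre cocycle conjugacy class would contain such an $\alpha$, and then also such an $\alpha'$. But $E_\alpha$ and $E_{\alpha'}$ are not isomorphic. So every class is meagre, and in particular $\cE$ has no isolated points. By Mycielski's theorem (\cite{Kechris}, Thm. 19.1), there is a Cantor set in $\cE$ such that, for every $r$, all $r$-tuples of distinct points of it lie in $\mathcal G_r$. By Thm. \ref{rigid}, two finite tensor products of its members are cocycle conjugate only if they have the same factors with the same multiplicities. \hfill$\Box$

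\section{A non-example over cones}

\textit{Proof of Thm. \ref{cones}:} As $P$ is pointed and $d\geq2$, there is a vector $h\notin P\cup(-P)$. Put $p_i=ih$ for $i=1,2,3$. Since $P$ is closed and spanning, there is a bounded Borel set $U\subset P$ of positive measure such that $p_i-p_j+U$ is disjoint from $P$ for $i\neq j$. Choose $b$ so that $a_i:=b-p_i\in P$ for all $i$. Then choose $z\in P$ so that $z-a_i\in P$ and $z-a_i-U\subset Int(P)$ for all $i$.

Let $\delta_1,\delta_2$ be the standard basis of $\bbc^2$, and consider the orthonormal bases
\[
(\eta_1,\xi_1)=(-\delta_2,\delta_1),\quad(\eta_2,\xi_2)=(\delta_1,\delta_2),\quad(\eta_3,\xi_3)=\Big(\frac{\delta_1-\delta_2}{\sqrt2},\frac{\delta_1+\delta_2}{\sqrt2}\Big).
\]
Note that $\eta_i\wedge\xi_i=\delta_1\wedge\delta_2$ for each $i$. For $y\in\bbr^d$, let $M(y)$ be the span of $\{\xi_i:y-p_i\in P\}$. Put
\[
K=\{f\in L^2(\bbr^d,\bbc^2):f(y)\in M(y)\textrm{ for almost all }y\}.
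\]
The translations $V_af(y)=f(y-a)$, $a\in P$, form a strongly continuous semigroup of isometries of $K$. The space $K_a=\ker V_a^*$ consists of the functions with $f(y)\in M(y)\ominus M(y-a)$. Let $E$ be the associated CAR product system (see \cite{Srinivasan}). Its fibre $E(a)$ is the antisymmetric Fock space of $K_a$. The product of $v\in E(a)$ and $u\in E(a')$ is $v\wedge\Gamma(V_a)u$, where $\Gamma$ denotes second quantisation.

For $y\in b+U$, our choices give
\[
M(y)=\bbc^2,\qquad M(y-a_i)=\bbc\xi_i,\qquad M(y-z)=0.
\]
For $\xi\in\bbc^2$, write $\widehat\xi=1_{b+U}\,\xi\in K_z$. Then $\widehat\eta_i\in K_{a_i}$ and $\widehat\xi_i\in K_z\cap V_{a_i}K=V_{a_i}K_{z-a_i}$.

Suppose that $w$ embeds $E$ in a twisted probabilistic product system. Let $v,v'\in E(a_i)$ and $u,u'\in E(z-a_i)$. By Eq. \ref{model}, the following pointwise products agree almost everywhere on $\Omega_z$:
\[
w_z(vu)\,w_z(v'u')=w_z(vu')\,w_z(v'u).
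\]
Take $v=\widehat\eta_i$ and $u=V_{a_i}^*\widehat\xi_i$, and let $v'$ and $u'$ be the vacuum vector $\mathbf 1$. We obtain
\[
w_z(\widehat\delta_1\wedge\widehat\delta_2)\,w_z(\mathbf 1)=w_z(\widehat\eta_i)\,w_z(\widehat\xi_i)\qquad(i=1,2,3).
\]
The left side does not depend on $i$. So the functions $f_j=w_z(\widehat\delta_j)$ satisfy
\[
-f_1f_2=f_1f_2=\tfrac12(f_1^2-f_2^2)
\]
almost everywhere. Hence $f_1=f_2=0$. This is impossible, since $w_z$ is an isometry. \hfill$\Box$

\end{document}
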